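# Breaking singular curves in families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Take an irreducible family of projective curves whose general member is integral. We prove that, near a member with $r$ components, the members with at least $r$ components have codimension at most $r-1$ plus the geometric genus lost. The bound is sharp, and nothing is assumed about the singularities or the multiplicities of the special member. A second bound governs the members that carry a vanishing cycle. Both come from a maximum principle for the energy of harmonic forms.

For Severi varieties on a K3 surface, in any class, the bounds yield a weak form of bend and break as soon as the genus exceeds the degree. They do not settle whether these varieties are irreducible.

## 1. Introduction

Let $V$ be a normal irreducible complex variety parameterizing effective 1-cycles in a projective space. Suppose the general cycle is an integral curve of geometric genus $g$. How many conditions does it take to make this curve break?

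If it breaks into $r$ pieces by acquiring $k$ new nodes, then it takes at most $k$ conditions, and the total genus drops by $k-r+1$. However, the limit may have multiple components or arbitrary singularities, and then there are no nodes to count. Stable reduction restores the nodes, but a boundary divisor in a space of stable maps may be contracted in $V$.

Nevertheless, the bound suggested by the nodal case always holds. For $v\in V$, let $C_v$ be the support of the corresponding cycle, $\tilde C_v$ its normalization, and $g(v)$ the sum of the genera of the components of $\tilde C_v$. Let $R(r,\gamma)$ be the set of $v$ such that $C_v$ has at least $r$ components of geometric genus at least $\gamma$.

**Theorem (1.1).** *Let $r\ge1$ and $\gamma\ge0$, and let $z\in R(r,\gamma)$. Then the closure of $R(r,\gamma)$ has a component through $z$ whose codimension in $V$ is at most*
$$g-g(z)+r-1.$$

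Equality holds for all $r$ when $V$ is a complete linear system of plane curves and $C_z$ is a general union of $r$ curves. Note that $g(z)$ ignores multiplicities.

Theorem (1.1) has a companion. For $u$ general and near $z$, there is a specialization map $H^1(C_z,\mathbf R)\to H^1(\tilde C_u,\mathbf R)$. Take the classes that vanish on $\tilde C_z$, and let $t(z)$ be the dimension of their image. Thus $t(z)$ counts the vanishing cycles that are visible in $C_z$; in the nodal case, it equals $k-r+1$. Let $T$ be the Zariski closure of the set where $t>0$.

**Theorem (1.2).** *If $t(z)>0$, then $T$ has a component through $z$ whose codimension in $V$ is at most*
$$g-g(z)-t(z)+1.$$

The families of most interest to us are the Severi varieties. Kleiman and Piene [12] enumerated singular curves in a linear system so ample that curves with multiple components can be ignored. When the number of nodes is large, these curves can occur in small codimension in the Severi variety. They are then a main obstacle to extending Harris's irreducibility theorem [11] from the plane to other surfaces.

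For K3 surfaces, irreducibility was proposed by Dedieu [6], and Bruno and Lelli-Chiesa [4] studied the primitive class on a general surface, where no curve is reducible. Our theorems apply to every class on every K3 surface.

**Theorem (1.3).** *Let $S$ be a projective K3 surface, and $|L|$ a complete linear system. Form the closure in $|L|$ of the set of integral curves of geometric genus $g$, and let $V$ be the normalization of one of its components.*

(1) *Let $|H|$ be an ample system whose general member is smooth of genus at least $\gamma\ge1$. If $r\ge2$ and $g>(r+\gamma-2)\,H\cdot L$, then $R(r,\gamma)$ is nonempty.*

(2) *Let $Z$ be any component of the closure of $R(r,\gamma)$, and let $g_1,\dots,g_n$ be the geometric genera of the components of its general member. Then*
$$\textstyle\sum g_i-(r-1)\le\dim Z\le\sum g_i .$$
*In particular, some component of genus at least $\gamma$ is a general member of a component of its own Severi variety.*

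(3) *Let $Z$ be any component of $T$, and define the $g_i$ likewise. Then $\dim Z=\sum g_i$. Thus the components of the general member vary independently, each in a full component of its Severi variety.*

Parts (1) and (2) are a weak analogue of the movable bend and break used for rational curves on Fano threefolds [3]. They fall short of what a proof of irreducibility needs, because the broken curve is not shown to be reduced or nodal.

On a surface, when the general member of $V$ is smooth and the special member is reduced, bounds like ours follow from the theory of versal deformations [9]. That theory is unavailable here. Instead, we adapt the method by which Grushevsky and Krichever [10] reproved Diaz's theorem [8] on complete families of smooth curves. They applied the maximum principle along the loci where a differential has constant real periods; such loci also occur as the fibers of the Betti map [1]. We work locally on a singular base, and we fix the periods only modulo classes that come from the limit curve. This change is what replaces $g$ by $g-g(z)$.

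Section 2 collects some facts about differential forms near a limit curve. Section 3 establishes a maximum principle and constructs the function to which it is applied. Section 4 proves the three theorems. Section 5 compares the method with Harris's.

## 2. Forms near a limit curve

In this section and the next, the general cycle of $V$ may be reducible or nonreduced. This generality is needed for an induction in Section 4.

By generic smoothness and Noetherian induction, $V$ is a finite union of smooth irreducible *strata*, over each of which the curves $\tilde C_v$ form a smooth proper family. Let $V^\circ$ be the open stratum, and $g$ the value of $g(v)$ on it.

Fix $z\in V$, and let $\Gamma_1,\dots,\Gamma_n$ be the components of $C_z$. Choose a hyperplane transverse to $C_z$ and to some member of $V^\circ$. Shrink $V^\circ$ so that it is transverse to every member. About one of its points on each $\Gamma_j$, take a closed coordinate polydisc
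$$P_j=\{|x_j|\le1,\ |y_j|\le1\}$$
in which the hyperplane is $x_j=0$ and $C_z$ is $y_j=0$. Take the $P_j$ disjoint.

Let $N$ be an open neighborhood of $C_z$ that deformation retracts onto it, and such that $|y_j|<1/2$ on $N\cap P_j$. Let $B$ be a connected neighborhood of $z$ such that $C_u\subset N$ for $u\in B$. Set $B^\circ:=B\cap V^\circ$. It is connected, since $V$ is normal. We shrink $N$ and $B$ when necessary, and we use the same symbol for a form on $N$ and its pullback to $\tilde C_u$.

A compact reduced curve $C\subset N$ is homologous to $\sum m_j\Gamma_j$, where $m_j\ge0$ is the number of sheets of $C\cap P_j$ over the $x_j$-disc. If $C=C_u$, then every $m_j$ is positive. For closed 1-forms $\alpha,\beta$ on $N$, we have
$$\int_C\alpha\wedge\beta=\sum_j m_j\int_{\Gamma_j}\alpha\wedge\beta. \tag{2.1}$$
The map $H^1(N,\mathbf R)\to H^1(\tilde C_z,\mathbf R)$ is surjective. Denote its kernel by $W$.

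**Lemma (2.2).** (1) *The total geometric genus of $C$ is at least the sum of the geometric genera of those $\Gamma_j$ with $m_j>0$. In particular, $g(u)\ge g(z)$ for $u\in B$.*

(2) *For $u\in B^\circ$, let $I_z$ be the image of $H^1(N,\mathbf R)$ in $H^1(\tilde C_u,\mathbf R)$. Then the cup product on $I_z$ has rank $2g(z)$. Its radical is the image of $W$, whose dimension $t(z)$ is independent of $u$.*

Indeed, the pairing (2.1) factors through the cohomology of the normalization of $C$. Its rank is twice the sum in (1), so (1) holds. If every $m_j$ is positive, then its radical is $W$. Finally, the kernel of $H^1(N,\mathbf R)\to H^1(\tilde C_u,\mathbf R)$ is locally constant on $B^\circ$, hence constant. So (2) holds.

For a real 1-form $\beta$, set
$$\|\beta\|_u^2:=\int_{\tilde C_u}\beta\wedge*\beta .$$
Suppose $\beta$ is smooth near some $C_v$. Then the integrand is the pullback of a smooth 2-form, since $*$ is induced by the ambient complex structure. The cycles vary continuously as currents, and their multiplicities are bounded by their degree. Hence there is a constant $M$, depending only on the degree, such that
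$$\limsup_{u\to v}\|\beta\|_u\le M\|\beta\|_v. \tag{2.3}$$

**Lemma (2.4).** *Let $\epsilon>0$.*

(1) *There is a smooth function $\sigma$ on $N$, equal to $1$ on $N\cap P_1$ and to $0$ on $N\cap P_j$ for $j\ne1$, with $\|d\sigma\|_z<\epsilon$.*

(2) *Every class in $W$ is represented by a closed form $\alpha$ on $N$ with $\|\alpha\|_z<\epsilon$.*

Indeed, let $F$ be the singular set of $C_z$. There are smooth functions $\rho$ that vanish near $F$, equal $1$ outside any given neighborhood of $F$, and have $\|d\rho\|_z$ arbitrarily small. Namely, take the usual logarithmic cutoffs of the distance to $F$. They work because the area of $C_z$ within distance $s$ of $F$ is $O(s^2)$.

Inside the support of $\rho$, the set $\Gamma_1\cup P_1$ is disjoint from the other $\Gamma_j\cup P_j$. Multiply $\rho$ by a smooth function equal to $1$ on the first set and to $0$ on the others. The product satisfies (1).

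For (2), start with a representative $\alpha_0$ that vanishes near $F$. On $\tilde C_z$ we have $\alpha_0=d\psi$, where $\psi$ is locally constant near the preimage of $F$. Take $\rho$ equal to $1$ on the support of $\alpha_0$. Then $\rho\psi$ extends to a smooth function on $N$; subtract its differential from $\alpha_0$. The result restricts to $-\psi\,d\rho$ on $\tilde C_z$, so it is as small as we like. The lemma is proved.

## 3. Energy and the maximum principle

The next lemma converts a property of a function into a bound on codimension.

**Lemma (3.1).** *Let $h\colon B^\circ\to\mathbf R$ be continuous, and let $Z\subset B$ be a closed analytic subset. Assume that:*

(a) *through each point of $B^\circ$ passes an analytic germ, defined by $p$ equations, on which $h$ is the imaginary part of a holomorphic function;*

(b) *$h$ is bounded above near each point of $B-Z$;*

(c) *$h$ is not bounded above near $z$.*

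*Then $Z$ has codimension at most $p+1$ at $z$.*

Indeed, set $e:=\dim_zZ$, and suppose $\dim V-e\ge p+2$. Shrink $B$, and embed it in an affine space with $z$ as the origin. Take a holomorphic map $\pi\colon B\to\mathbf C^e$ such that $z$ is an isolated point of $Z\cap\pi^{-1}(0)$. Take a holomorphic function $s\not\equiv0$ that vanishes on $B-B^\circ$.

For small $b>0$, the compact set $\{|u|=b,\ \pi(u)=0\}$ misses $Z$. So by (b), there are numbers $\eta>0$ and $c$ such that $h<c$ wherever $|u|=b$ and $|\pi(u)|\le\eta$. By (c) and continuity, there is a point $u_0$ with
$$|u_0|<b,\qquad |\pi(u_0)|<\eta,\qquad s(u_0)\ne0,\qquad h(u_0)>c .$$
Form the set
$$K:=\{\,u : |u|\le b,\ s(u)\ne0,\ \pi(u)=\pi(u_0),\ h(u)=h(u_0)\,\}.$$

The function $|u|^2+\log|s(u)|$ tends to $-\infty$ where $s$ tends to $0$. So it attains a maximum on $K$, say at $u_1$. By the choice of $c$, we have $|u_1|<b$. By (a), the set $K$ contains a germ through $u_1$ defined by $p+1+e$ holomorphic equations. This germ has positive dimension, so it contains a nonconstant holomorphic disc centered at $u_1$.

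On the disc, $\log|s|$ is harmonic, while $|u|^2$ is subharmonic and not harmonic. Their sum cannot have a maximum at the center. This contradiction proves the lemma.

We now construct functions that satisfy (a). They depend on the following data.

First, take real numbers $c_1,\dots,c_n$. Let $\theta$ be the form equal to $c_j\,d\arg x_j$ on $N\cap P_j$, and to $0$ elsewhere. For $u\in B^\circ$, let $D\subset\tilde C_u$ be the finite set of points that lie in some $P_j$ and have $x_j=0$. For such a point $q$, set $c(q):=c_j$. We require that the $c(q)$ sum to zero on each component of $\tilde C_u$.

Second, take a space $A$ of closed real 1-forms on $N$ that vanish on every $N\cap P_j$. We require that $A$ inject into $H^1(\tilde C_u,\mathbf R)$ and be isotropic there. Any finite set of classes has representatives with the required vanishing, once $N$ is shrunk, because the classes are exact near the discs $C_z\cap P_j$.

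Third, take a linear form $\lambda$ on $A$.

Call a closed real 1-form $\xi$ on $\tilde C_u-D$ *admissible* if $\xi-\theta$ is smooth near $D$, and if $\int\xi\wedge\alpha=\lambda(\alpha)$ for all $\alpha\in A$. Define the *energy* by
$$h(u):=\inf\{\,\|\xi-\theta\|_u^2 : \xi\text{ admissible}\,\}.$$

**Proposition (3.2).** *The energy is finite and continuous on $B^\circ$. It satisfies Condition* (a) *of Lemma* (3.1) *with $p=g-\dim A$.*

To prove this, we first find the minimizing form. Write $H_{\mathbf R}$ for $H^1(\tilde C_u,\mathbf R)$, and $F^1\subset H_{\mathbf C}$ for the space of holomorphic forms. By the requirement on the $c(q)$, there is a form $\omega_0$, holomorphic off $D$, with principal part $-ic_j\,dx_j/x_j$ at each point of $D$ in $P_j$. Locally on $B^\circ$, it can be chosen to vary holomorphically. Its imaginary part has no period around $D$, so it defines a class in $H_{\mathbf R}$.

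Consider the real linear map
$$F^1\to(H_{\mathbf R}/A)\oplus A^*,\qquad \zeta\mapsto\Bigl(\operatorname{Im}\zeta,\ \int\operatorname{Re}\zeta\wedge\bullet\Bigr).$$
An element $\zeta$ of its kernel satisfies $\int\operatorname{Re}\zeta\wedge\operatorname{Im}\zeta=0$, so it vanishes. Both sides have dimension $2g$, so the map is bijective. Hence there is a unique $\omega\in\omega_0+F^1$ such that
$$\xi:=\operatorname{Re}\omega\text{ is admissible, and }\operatorname{Im}\omega=d\psi+a \tag{3.3}$$
for some $a\in A$ and some function $\psi$ on $\tilde C_u-D$. This $\omega$ varies continuously with $u$.

Let $\ell$ equal $-c_j\log|x_j|$ on $P_j$, and $0$ elsewhere. It is continuous off $D$, and $*\theta=d\ell$. Set $\varphi:=\psi-\ell$. Then $\varphi$ is Lipschitz on $\tilde C_u$ and harmonic inside each $P_j$. Moreover,
$$*(\xi-\theta)=d\varphi+a .$$
Any other admissible form is $\xi+\beta$, where $\beta$ is smooth and closed, and pairs to zero with $A$. So $\int\beta\wedge(d\varphi+a)=0$. Therefore $\xi$ is the minimizing form.

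Next, we compute its energy. Stokes's theorem gives
$$\int\xi\wedge d\varphi=2\pi\sum_{q\in D}c(q)\varphi(q).$$
The trace of $\varphi$ on each $x_j$-disc is harmonic, so the mean value property gives $\int\theta\wedge d\varphi=0$. Also $\theta\wedge a=0$. Hence
$$h(u)=\lambda(a)+2\pi\sum_{q\in D}c(q)\varphi(q). \tag{3.4}$$
In particular, $h$ is finite and continuous.

Finally, fix $u_1\in B^\circ$. Let $\xi_1$ be the class of the minimizing form in $H^1(\tilde C_{u_1}-D,\mathbf R)$, and transport it flatly to nearby $u$. The class $[\omega_0]-\xi_1$ has no period around $D$, so it lies in $H_{\mathbf C}$. Since $A$ is real and isotropic, $F^1\cap A_{\mathbf C}=0$. So $H_{\mathbf C}/(F^1+A_{\mathbf C})$ is a holomorphic vector bundle of rank $g-\dim A$.

Let $G$ be the zero locus of the section of this bundle defined by $[\omega_0]-\xi_1$. It contains $u_1$ by (3.3). On $G$, there are forms $\omega(u)\in\omega_0+F^1$ and $b(u)\in A_{\mathbf C}$, both holomorphic in $u$, such that
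$$[\omega(u)]=\xi_1+[b(u)].$$
The forms in $A$ have compact support in $\tilde C_u-D$, so their pairing with a closed form depends only on its class. As $A$ is isotropic, $\omega(u)$ satisfies (3.3) with $a=\operatorname{Im}b(u)$.

So the first term in (3.4) is $\operatorname{Im}\lambda(b(u))$. The second is a fixed real combination of differences $\varphi(q)-\varphi(q')$, with $q$ and $q'$ on the same component. Each difference is the imaginary part of
$$\int_{q'}^{q}\bigl(\omega(u)-b(u)\bigr),$$
taken along a continuously varying path, and regularized at the ends by means of the coordinates $x_j$. The regularized integral of $\omega(u)$ is holomorphic in $u$. The integral of a fixed element of $A$ is constant, since the element is closed on $N$ and vanishes where the ends move. Thus $h$ is the imaginary part of a holomorphic function on $G$, and the proposition is proved.

## 4. Proofs of the theorems

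Theorem (1.1) will follow from repeated use of the next proposition, in which the general cycle may still be reducible or nonreduced.

**Proposition (4.1).** *Let $\kappa\in H^2(N,\mathbf R)$ be a nonzero class that vanishes on every component of $C_u$ for $u\in B^\circ$. Let $Y$ be the set of $w\in B$ such that $\kappa$ is nonzero on some component of $C_w$. Then any closed analytic set $Z$ containing $Y$ has codimension at most $g-g(z)+1$ at $z$.*

Indeed, set $c_j:=-\kappa(\Gamma_j)/2\pi$. The hypothesis says that the $c(q)$ sum to zero on each component of $\tilde C_u$. Equip $H^1(\tilde C_z,\mathbf R)$ with the pairing (2.1) for $C=C_u$. Choose two complementary Lagrangian subspaces, and lift them to spaces $A$ and $A'$ of forms vanishing on the polydiscs. Then $A$ and $A'$ pair perfectly on $\tilde C_u$, so $A$ meets the requirements of Section 3. Take $\lambda=0$. By Proposition (3.2), the energy satisfies (a) with $p=g-g(z)$.

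Let $\chi$ be a smooth function of $|x_j|$, equal to $1$ near $0$ and to $0$ near $1$. Then $\Omega:=d(\chi\theta)$ extends to a smooth closed 2-form on $N$, which represents $\kappa$. Also, $\|(1-\chi)\theta\|_u$ is bounded.

To verify (b), let $w\in B-Y$. The class $\kappa$ vanishes in $H^2(C_w,\mathbf R)$, so $\Omega=d\beta$ near $C_w$ for some smooth $\beta$. Then $\chi\theta-\beta$ is closed. For $\alpha\in A$, the 2-form $(\chi\theta-\beta)\wedge\alpha$ is smooth, so its integral over $\tilde C_u$ is bounded for $u$ near $w$. Adding a bounded element of $A'$, we obtain an admissible form. By (2.3), the energy is bounded near $w$.

To verify (c), say $\kappa(\Gamma_1)\ne0$, and take $\sigma$ as in Lemma (2.4)(1). Let $\xi$ be admissible. Then $\beta:=\chi\theta-\xi$ is smooth on $\tilde C_u$, and $d\beta=\Omega$. Hence
$$|\kappa(\Gamma_1)|\le\Bigl|\int_{\tilde C_u}\sigma\,\Omega\Bigr|=\Bigl|\int_{\tilde C_u}d\sigma\wedge\beta\Bigr|\le\|d\sigma\|_u\,\|\beta\|_u .$$
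By (2.3), we have $\|d\sigma\|_u<2M\epsilon$ for $u$ near $z$. As $\epsilon$ is arbitrary, $h(u)\to\infty$ when $u\to z$. The proposition now follows from Lemma (3.1).

We turn to Theorem (1.1). Number the components of $C_z$ so that $\Gamma_1,\dots,\Gamma_r$ have geometric genus at least $\gamma$. To each integral curve in $N$, attach the vector $(m_1,\dots,m_r)$ of its numbers of sheets.

We construct normal irreducible varieties $V_i$, finite over $V$, with points $z_i$ over $z$. Start with $V_0:=V$ and $z_0:=z$. Let $g_i$ be the total genus of the general member of $V_i$. Let $E_i\subset\mathbf R^r$ be the span of the vectors of the components of a general member near $z_i$. It is well defined because $V_i$ is normal, and $\dim E_0=1$.

Suppose $E_i\ne\mathbf R^r$. A nonzero linear form vanishing on $E_i$ defines a class $\kappa\in H^2(N,\mathbf R)$. Form the corresponding set $Y\subset V_i$ near $z_i$; it contains $z_i$. It meets each stratum in an open and closed subset, since homology classes are locally constant in a smooth family.

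Shrink the neighborhood of $z_i$ so that $Y$ meets a stratum $\Sigma$ only if $z_i$ lies in the closure of $Y\cap\Sigma$. Among these strata, choose $\Sigma$ of largest dimension, and let $g'$ be the total genus along it. Apply Proposition (4.1) at a point of $Y\cap\Sigma$, taking for $Z$ the union of the closures of these strata. We obtain
$$\dim V_i-\dim\Sigma\le g_i-g'+1. \tag{4.2}$$

Let $V_{i+1}$ be the normalization of the closure of $\Sigma$, so that $g_{i+1}=g'$. Let $z_{i+1}$ be a point over $z_i$ that is a limit of points of $Y\cap\Sigma$. By normality, a general member near $z_{i+1}$ lies in $Y$. So $\kappa$ does not vanish on $E_{i+1}$. Moreover, $E_i\subset E_{i+1}$, since every component specializes to a sum of components. Thus $\dim E_{i+1}>\dim E_i$.

Hence $E_k=\mathbf R^r$ for some $k\le r-1$. The general member of $V_k$ then has at least $r$ components with nonzero vector. By Lemma (2.2)(1), each has geometric genus at least $\gamma$, and $g_k\ge g(z)$. So the image of $V_k$ passes through $z$ and lies in the closure of $R(r,\gamma)$. Summing (4.2) gives
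$$\dim V-\dim V_k\le g-g_k+k\le g-g(z)+r-1 .$$
Theorem (1.1) is proved.

For Theorem (1.2), take every $c_j$ to be $0$. Let $A$ represent a maximal isotropic subspace of $I_z$, chosen so that its part in the radical consists of forms with classes in $W$. By Lemma (2.2)(2), $\dim A=g(z)+t(z)$. Pick a nonzero $\alpha\in A$ with class in $W$, and a linear form $\lambda$ with $\lambda(\alpha)=1$. By Proposition (3.2), the energy satisfies (a) with $p=g-g(z)-t(z)$.

Let $w\in B-T$. Then $t(w)=0$, so the cup product on $I_w$ is nondegenerate. Also $A\subset I_w$, since $C_w\subset N$. So some closed form defined near $C_w$ is admissible for every $u\in B^\circ$ near $w$. Thus (2.3) yields (b).

Any admissible $\xi$ is smooth and closed, so it satisfies $1\le\|\xi\|_u\|\alpha'\|_u$ for every $\alpha'$ cohomologous to $\alpha$. Lemma (2.4)(2) and (2.3) therefore yield (c). Applying Lemma (3.1) with $Z=T\cap B$ proves Theorem (1.2).

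For Theorem (1.3), we need two known facts. The first is due to Arbarello and Cornalba [2]; see also [7]. Take a family of distinct integral curves $\Gamma$ of geometric genus $p$ on a smooth surface, and set $k:=-K\cdot\Gamma$. At a general point, its tangent space embeds in the space of sections of a line bundle of degree at most $2p-2+k$ on the normalization. Hence its dimension is at most
$$p+\max(k-1,0). \tag{4.3}$$
The second fact is that, on a K3 surface, every component of the variety of integral curves of geometric genus $g$ in $|L|$ has dimension exactly $g$; see [7, §4].

To prove (1), set $d:=H\cdot L$, and fix $r-1$ distinct smooth members of $|H|$. On each, $L$ has at most $d$ independent sections, since the genus is positive. So $V$ contains an irreducible family of curves containing all of them, of dimension at least
$$g-(r-1)d>(\gamma-1)d .$$
Its general member has at most $d$ components. So some component moves with at least $\gamma$ parameters, and by (4.3), its geometric genus is at least $\gamma$. Since it moves, it differs from the $r-1$ fixed curves. Thus (1) holds.

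For (2) and (3), pass to a generically finite cover of $Z$ over which the components of the general member form separate families. By (4.3), the $i$th family has dimension at most $g_i$. So $\dim Z\le\sum g_i$.

In (2), take $z\in Z$ general. Then $z\in R(r,\gamma)$, no other component of the closure contains $z$, and $g(z)=\sum g_i$. As $\dim V=g$, Theorem (1.1) gives the lower bound. So at most $r-1$ of the families have dimension less than $g_i$, and the last assertion of (2) follows.

In (3), the points with $t>0$ are Zariski dense in $Z$. Choose one that has $g(z)=\sum g_i$ and lies on no other component of $T$. Theorem (1.2) gives
$$\textstyle\dim Z\ge\sum g_i+t(z)-1 .$$
Hence $t(z)=1$ and $\dim Z=\sum g_i$. All three theorems are now proved.

## 5. Harris's treatment

Harris [11] made a plane curve break by forcing it to contain a line. He controlled the limit by counting parameters for curves with prescribed contact along that line, and Caporaso and Harris [5] refined this count into their recursion. The count works because $-K$ remains ample after the line is subtracted.

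Theorem (1.1) needs no auxiliary curve. It applies to any reducible limit, however it was found.

**Proposition (5.1).** *Let $S$ be a smooth projective rational surface with $-K$ nef, and form $V$ as in Theorem* (1.3). *Let $Z$ be a component of the closure of the locus of reducible curves in $V$. Let $\sum m_i\Gamma_i$ be its general member, and set $k_i:=-K\cdot\Gamma_i$. Then*
$$\sum_{k_i>0}\bigl((m_i-1)k_i+1\bigr)\le2 .$$
*If $-K$ is ample, then this member is reduced and has exactly two components, which vary independently in full components of their Severi varieties.*

Indeed, the deformation theory of maps gives $\dim V\ge\sum m_ik_i+g-1$. Let $z\in Z$ be general. Then Theorem (1.1) and (4.3) give
$$\sum m_ik_i+g(z)-2\le\dim Z\le g(z)+\sum_{k_i>0}(k_i-1).$$
The asserted inequality follows. If $-K$ is ample, then every $k_i$ is positive. So there are exactly two components, both $m_i$ equal $1$, and equality holds throughout. The proposition is proved.

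The proof shows where a K3 surface differs: components with $k_i=0$ cost nothing in the count. Theorem (1.3) controls how the components of a limit move, but it bounds neither their number nor their multiplicities. Removing the superfluous components is the step still missing from an inductive proof of irreducibility along these lines.
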